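\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mg}{\mathsf{g}}
\newcommand{\mk}{\mathsf{k}}
\newcommand{\mn}{\mathsf{n}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}

\title{\Large\bfseries The Terwilliger algebra of the twisted Grassmann graph \\ in arbitrary characteristic}
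\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a vertex $x$ of a distance-regular graph and a field $\K$, the Terwilliger algebra $T_{\K}(x)$ is generated over $\K$ by the distance matrices and the projections onto the spheres around $x$.
For the twisted Grassmann graph $\tilde{J}_q(2D+1,D)$, Tanaka and Wang found the irreducible $T_{\K}(x)$-modules when $\K=\C$ and $x$ lies in the orbit of vertices for which this algebra is thin.
We classify the irreducible modules for every vertex $x$ and every algebraically closed field $\K$.
We also determine exactly when $T_{\K}(x)$ is semisimple.
\end{abstract}

\section{Introduction}

The \emph{twisted Grassmann graphs}, constructed by Van Dam and Koolen \cite{DK}, were the first known distance-regular graphs of unbounded diameter that are not vertex-transitive.
To define them, take a prime power $q$, an integer $D\geqslant 2$, and a hyperplane $H$ of $\mathbb{F}_q^{2D+1}$.
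The graph $\tilde{J}_q(2D+1,D)$ has two kinds of vertices: the subspaces $y\not\subset H$ of dimension $D+1$, forming a set $X'$, and the subspaces $y\subset H$ of dimension $D-1$, forming a set $X''$.
The distance on $X=X'\sqcup X''$ is
\begin{equation*}
	\partial(y,z)=\tfrac12(\dim y+\dim z)-\dim y\cap z.
\end{equation*}
The intersection array is that of the Grassmann graph $J_q(2D+1,D)$, and $X'$ and $X''$ are the orbits of the automorphism group.

Let $A_0,A=A_1,\dots,A_D$ be the distance matrices.
Fix $x\in X$, and let $E_i^*$ be the diagonal projection onto the vertices at distance $i$ from $x$.
The \emph{Terwilliger algebra} $T_{\K}(x)$ over a field $\K$ is the $\K$-algebra generated by the $A_i$ and the $E_i^*$.
It was introduced by Terwilliger \cite{Ter} for $\K=\C$, where it is semisimple, and by Hanaki \cite{Han} in general.
An irreducible module $Y$ is \emph{thin} if $\dim E_i^*Y\leqslant 1$ for all $i$.

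By a result of Bang, Fujisaki, and Koolen \cite{BFK}, all irreducible $T_{\C}(x)$-modules are thin if and only if $x\in X''$.
Tanaka and Wang \cite{TW} determined the irreducible $T_{\C}(x)$-modules for these vertices, and left the case $x\in X'$ open.
For the Grassmann graphs over $\C$, see \cite{Hua,LIW,Wat}.
In positive characteristic, Hanaki \cite{Han} showed that a Terwilliger algebra is not semisimple if some valency vanishes in $\K$.
Further general results are in \cite{Jia1}, and the structure has been worked out for classes such as the quasi-thin and the factorial association schemes \cite{HJ,Jia2}.

In this paper we remove both restrictions from the theorem of Tanaka and Wang: we find all the irreducible $T_{\K}(x)$-modules, for every $x\in X$ and in every characteristic $p$.
To an irreducible module we attach an integer, its \emph{level}, and a polynomial.
If $p\nmid q$, these two invariants determine the module, and the polynomials that occur are exactly the non-zero reductions of an explicit list of complex polynomials.
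Each module has a basis indexed by non-vanishing products of Gaussian coefficients.
If $p\mid q$, there are just $D+1$ irreducible modules, all of dimension one.
Finally, $T_{\K}(x)$ is semisimple for $x\in X''$ precisely when no valency vanishes in $\K$, whereas for $x\in X'$ one must also exclude the prime divisors of $q-1$ and of certain discriminants.

Our method is to build the modules over $\Z[1/q]$ from Weyl modules of the $q$-Schur algebras $S_q(2,n)$.
The link between tensor products of $U_q(\mathfrak{sl}_2)$-modules and Grassmann graphs is known over $\C$ \cite{Hua,LIW,Wat}.
The facts about Weyl modules that we use, including Steinberg's factorization, are standard \cite{Don}, and we derive them in our normalization.
Section \ref{sec:W} treats a family of thin modules, which suffices for $x\in X''$.
Section \ref{sec:Phi} treats a family depending on a further parameter, which is needed for $x\in X'$.
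The modules $N$ found there are modelled on the construction of tridiagonal pairs by tensoring with a two-dimensional evaluation module, and our polynomial plays the role of the Drinfel'd polynomial in that theory \cite{IT}.
In Section \ref{sec:T} we return to the graph.
The main results are Theorems \ref{main}, \ref{defining}, and \ref{semisimple}.

Throughout, $\K$ is an algebraically closed field of characteristic $p\geqslant 0$.
For integers $n$ and $k\geqslant 0$, we regard
\begin{equation*}
	[n]=\frac{q^n-1}{q-1}, \qquad [k]!=[1][2]\cdots[k], \qquad \gauss{n}{k}=\frac{[n][n-1]\cdots[n-k+1]}{[k]!}
\end{equation*}
as Laurent polynomials in $q$, which are then evaluated in $\K$.
Basis vectors with indices out of range are zero.

\section{The modules $W(\alpha,\beta)$}
\label{sec:W}

In this section and the next, $q$ may be any positive integer that is non-zero in $\K$; the value $q=1$ will be needed.
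By a \emph{module} we mean a finite-dimensional $\Z$-graded space $Y$ with operators $B_0=1,B=B_1,B_2,\dots$, almost all zero.
We write $E_k^*$ for the projection onto grade $k$.
Submodules and homomorphisms must respect the $B_h$ and the $E_k^*$.

If $Y\ne 0$, let $\epsilon$ and $\epsilon+d$ be its least and greatest grades; we call $\epsilon$ the \emph{endpoint} and $d$ the \emph{diameter}.
The \emph{level} of $Y$ is the largest $m$ with $B_m\ne 0$, and its \emph{polynomial} is
\begin{equation*}
	f_Y(\zeta)=\sum_k\operatorname{tr}(E_k^*B_m)\,\zeta^k.
\end{equation*}
The module $Y\langle\mu,r\rangle$ is obtained by adding $\mu$ to all grades and multiplying $B_h$ by $q^{rh}$.
We write $Y\approx Y'$ if $Y'\cong Y\langle\mu,0\rangle$ for some $\mu$.

A \emph{ladder} of size $n$ is a space $U=\bigoplus_{s=0}^nU_s$ with operators $R^{(h)}$ and $L^{(h)}$ $(h\geqslant 0)$ which raise and lower the \emph{depth} $s$ by $h$.
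We put $R=R^{(1)}$ and $L=L^{(1)}$.
The basic example is the \emph{subspace ladder}, spanned by the subspaces of $\mathbb{F}_q^n$, where the depth is the dimension and the operators are the inclusion matrices.
Let $V(n)$ be the ladder with basis $v_0,\dots,v_n$ and
\begin{equation*}
	R^{(h)}v_i=\gauss{i+h}{h}v_{i+h}, \qquad L^{(h)}v_i=\gauss{n-i+h}{h}v_{i-h}.
\end{equation*}
For ladders $U,U'$ of sizes $n,n'$, we make $U\otimes U'$ a ladder of size $n+n'$ by setting, on $U_i\otimes U_j'$,
\begin{equation*}
	R^{(h)}=\sum_{a+b=h}q^{aj}R^{(a)}\otimes R^{(b)}, \qquad L^{(h)}=\sum_{a+b=h}q^{(n-i)b}L^{(a)}\otimes L^{(b)}.
\end{equation*}

If $q$ is a prime power, then $V(n_1)\otimes\dots\otimes V(n_k)$ is the part of the subspace ladder of size $n=\sum n_i$ fixed by a parabolic subgroup, the standard basis vectors being the orbit sums.
Identities obtained in this way hold for an indeterminate $q$, and hence in $\K$.
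Thus the sums of the basis vectors of each depth span a copy of $V(n)$, and \emph{averaging} projects the ladder onto this copy whenever the $\gauss{n}{s}$ are invertible.
The \emph{flip}
\begin{equation*}
	v_{i_1}\otimes\dots\otimes v_{i_k}\longmapsto v_{n_k-i_k}\otimes\dots\otimes v_{n_1-i_1}
\end{equation*}
interchanges $R^{(h)}$ and $L^{(h)}$.
Moreover, $R^{(a)}R^{(b)}=\gauss{a+b}{a}R^{(a+b)}$, and likewise for $L$.
Comparing matrix entries by the $q$-Vandermonde identity gives
\begin{equation}\label{commute}
	L^{(a)}R^{(b)}=\sum_{c\geqslant 0}q^{c(s-a+c)}\gauss{n-2s+a-b}{c}R^{(b-c)}L^{(a-c)} \qquad \text{in depth } s.
\end{equation}
If $n=2m$, it follows that $R^{(h)}L^{(h)}=L^{(h)}R^{(h)}$ in depth $m$.
If $n=2m+1$, then the operators $B_h=R^{(h)}L^{(h)}$ in depth $m$, and also the operators $B_h=L^{(h)}R^{(h)}$ in depth $m+1$, satisfy
\begin{equation}\label{recurrence}
	[h+1]^2B_{h+1}=\bigl(B-q^{m-h}[h][h+2]\bigr)B_h.
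\end{equation}
So $B$ determines these $B_h$ when $p=0$ or $q$ is an indeterminate.

The operators $R^{(h)}$ and $L^{(h)}$ on $V(n)$ are adjoint for the form $(v_i,v_j)=\delta_{ij}\gauss{n}{i}$.
Let $\oV(n)$ be the quotient by its radical; it has as a basis the $v_i$ with $\gauss{n}{i}\ne 0$.
For a ladder $U$ of size $n$, let $U\{r\}$ be the ladder of size $n+2r$ obtained by adding $r$ to the depths and multiplying $L^{(h)}$ by $q^{rh}$.
Rescaling $U_i\otimes U'$ by $q^{si}$ shows that $U\{r\}\otimes U'\{s\}\cong(U\otimes U')\{r+s\}$.

\begin{lemma}\label{ladder factors}
Every composition factor of $V(n)$, or of $V(1)\otimes\oV(n-1)$, is of the form $\oV(n-2r)\{r\}$.
The value $r=0$ occurs exactly once.
\end{lemma}

\begin{proof}
Let $u\ne 0$ have the least depth $r$ in a composition factor.
By \eqref{commute}, the vectors $u_i=R^{(i)}u$ span the factor, and $L^{(h)}u_i=q^{rh}\gauss{n-2r-i+h}{h}u_{i-h}$.
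By irreducibility, $u_i\ne 0$ if and only if $L^{(i)}u_i\ne 0$, that is, $\gauss{n-2r}{i}\ne 0$.
If $n<2r$, this would hold for infinitely many $i$.
The first assertion follows.
The second holds since depth $0$ has dimension one.
\end{proof}

For integers $\alpha,\beta\geqslant 0$, put $m=\lfloor(\alpha+\beta)/2\rfloor$ and $w=\alpha+\beta-m$, and define
\begin{equation*}
	W(\alpha,\beta)=\bigl(V(\alpha)\otimes V(\beta)\bigr)_m, \qquad \oW(\alpha,\beta)=\bigl(\oV(\alpha)\otimes\oV(\beta)\bigr)_m,
\end{equation*}
where $B_h=R^{(h)}L^{(h)}$ and $v_{i,j}=v_i\otimes v_j$ has grade $j$.
Then $W(\alpha,\beta)$ has a filtration with factors
\begin{equation}\label{W filtration}
	\oW(\alpha-2r,\beta-2s)\langle s,r+s\rangle,
\end{equation}
one for each pair of composition factors of $V(\alpha)$ and $V(\beta)$.
Set
\begin{equation}\label{fj}
	f_j=q^{(\alpha-m+j)j}\gauss{\alpha}{m-j}\gauss{\beta}{j}.
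\end{equation}
The $v_{m-j,j}$ with $f_j\ne 0$ form a basis of $\oW(\alpha,\beta)$.

\begin{lemma}\label{W irreducible}
If $\oW(\alpha,\beta)\ne 0$, then it is irreducible of level $m$, with polynomial $\sum_jf_j\zeta^j$, and $B_m$ has rank one on it.
\end{lemma}

\begin{proof}
We have $B_mv_{m-j,j}=f_j\sum_kv_{m-k,k}$.
A non-zero submodule contains a basis vector, hence the sum of all of them, and hence each of them.
\end{proof}

Suppose that $p>0$, and let $\ell$ be the least positive integer with $[\ell]=0$.
We call $1,\ell,\ell p,\ell p^2,\dots$ the \emph{place values}.
If $p=0$, the only place value is $1$, and we put $\ell=\infty$.
When a place value $P$ has been fixed, we write $n=n_0+Pn_1$ with $0\leqslant n_0<P$.
Let $P>1$.
Then $q^P=1$, and the $q$-Lucas theorem \cite{Des}, combined with that of Lucas, gives $\gauss{n}{k}=\gauss{n_0}{k_0}\binom{n_1}{k_1}$ for $n,k\geqslant 0$.
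Moreover, $\gauss{n}{k}\ne 0$ if and only if $k_0\leqslant n_0$ for every place value.

Let $U^0=\oV(\alpha_0)\otimes\oV(\beta_0)$, and let $U^1=\oV(\alpha_1)\otimes\oV(\beta_1)$ be formed with $q=1$.
It follows that $v_{i,j}\mapsto v_{i_0,j_0}\otimes v_{i_1,j_1}$ identifies $\oV(\alpha)\otimes\oV(\beta)$ with the vector space $U^0\otimes U^1$, in such a way that
\begin{equation}\label{Steinberg}
	R^{(h)}=\sum_{a+Pb=h}R^{(a)}\otimes R^{(b)}, \qquad L^{(h)}=\sum_{a+Pb=h}L^{(a)}\otimes L^{(b)}.
\end{equation}
More generally, let $Z$ be a ladder whose depths are all less than $m_0+P$, and use \eqref{Steinberg} on $Z\otimes U^1$.
Then the part of depth $m$ is $Z_{m_0}\otimes U^1_{m_1}$, and on it
\begin{equation}\label{factorization}
	R^{(h)}L^{(h)}=R^{(h_0)}L^{(h_0)}\otimes R^{(h_1)}L^{(h_1)}.
\end{equation}
Accordingly, for modules $Y$ and $Y'$ we let $Y\boxtimes Y'$ be their tensor product with grades $k+Pk'$ and with $B_h=B_{h_0}\otimes B_{h_1}$.
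The right-hand factor of $\boxtimes$ is always formed with $q=1$.
Let $\Sigma_P$ be the one-dimensional module of grade $0$ with $B_h=\gauss{P-1}{h}$.
For $P=1$, we agree that $\Sigma_1\boxtimes Y'=Y'$, with the original value of $q$.

We call $P>1$ a \emph{cut} of $(\alpha,\beta)$ if $\alpha_0+\beta_0=m_0+w_0$.
If $w=m+1$ and $P\mid w$, then $P$ is automatically a cut, and we call it an \emph{odd} cut.
The other cuts are \emph{even}; for these, $\alpha_1+\beta_1$ is even.

\begin{lemma}\label{cuts}
Let $P>1$ be a place value.
\begin{enumerate}
\item If $\oW(\alpha,\beta)\ne 0$, then $\alpha_0+\beta_0$ equals $m_0+w_0$ or $m_0+w_0+P$.
\item If $P$ is an even cut, then $\oW(\alpha,\beta)\cong\oW(\alpha_0,\beta_0)\boxtimes\oW(\alpha_1,\beta_1)$.
If $P$ is an odd cut, then $\oW(\alpha,\beta)\approx\Sigma_P\boxtimes\oW(\alpha_1,\beta_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a basis vector $v_{i,j}$ we have
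\begin{equation*}
	\alpha_0+\beta_0=(i_0+j_0)+\bigl((\alpha-i)_0+(\beta-j)_0\bigr)\geqslant m_0+w_0.
\end{equation*}
The two ends are congruent modulo $P$, and $\alpha_0+\beta_0<2P$.
This proves the first part, and the second follows from \eqref{factorization}.
\end{proof}

If $\alpha+\beta$ is even, the flip shows that $\oW(\alpha,\beta)\approx\oW(\beta,\alpha)$.
Hence the following \emph{moves} preserve $\oW(\alpha,\beta)$ up to $\approx$.
At an even cut, interchange $\alpha_1$ and $\beta_1$.
At an odd cut, replace $(\alpha_0,\beta_0)$ by any pair with sum $P-1$.

\begin{proposition}\label{normal form}
Suppose that $\oW(\alpha,\beta)\ne 0$ has diameter $d$, and let $\gamma=\alpha+\beta-d$.
Then $(\alpha,\beta)$ can be moved to $(\gamma,d)$ or to $(d,\gamma)$.
The polynomials of $\oW(\gamma,d)$ and $\oW(d,\gamma)$ have lowest coefficients $\gauss{\gamma}{m}\ne 0$ and $\gauss{\gamma}{w}\ne 0$, respectively.
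If these are equal, then $\oW(\gamma,d)\approx\oW(d,\gamma)$.
\end{proposition}

\begin{proof}
Among the pairs reachable by moves, choose one whose smaller entry is least.
For the moment, let $d\leqslant\gamma$ denote its entries.
Suppose that $\gauss{\gamma}{m}\gauss{\gamma}{w}=0$.
Then $\gamma_0<\max\{m_0,w_0\}$ for some place value $P$, which is a cut by Lemma \ref{cuts}.
If it is odd, then $d_0>0$, and a move decreases $d$.
If it is even, then $d_0>m_0\geqslant\gamma_0$, and a move produces the entry $\gamma_0+Pd_1<d$.
Both are impossible, so $\gauss{\gamma}{m}\gauss{\gamma}{w}\ne 0$.
Thus the first and the last of the $d+1$ basis vectors of $W(\gamma,d)$, and of $W(d,\gamma)$, survive in the quotient.
Hence $d$ is the diameter, and the lowest coefficients are as stated.

For the last assertion we may assume that $w=m+1$.
After removing the factor $\Sigma_P$ for the largest odd cut, if there is one, we may also assume that $[w]\ne 0$.
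Since $[w]\gauss{\gamma}{w}=[w-d]\gauss{\gamma}{m}$, equality of the coefficients gives $[d]=0$.
If $d=0$, both modules are $V(\gamma)_m$.
Otherwise $\ell\mid d$, so $\ell$ is an even cut with $d_0=0$.
Then $\oW(\gamma_0,0)\approx\oW(0,\gamma_0)$ and $\oW(\gamma_1,d_1)\approx\oW(d_1,\gamma_1)$, and Lemma \ref{cuts} applies.
\end{proof}

\section{The modules $\Phi_t(\alpha,\beta)$}
\label{sec:Phi}

Now let $\alpha+\beta=2m$ and $\delta=m-\alpha=\beta-m$.
Put $U=V(\alpha)\otimes V(\beta)$ and $\overline{U}=\oV(\alpha)\otimes\oV(\beta)$, and let $\Delta=RL=LR$ on $U_m$.
Consider
\begin{equation*}
	\Phi=\bigl(V(1)\otimes U\bigr)_m\oplus\bigl(U\otimes V(1)\bigr)_{m+1},
\end{equation*}
with $B_h=R^{(h)}L^{(h)}$ on the first half and $B_h=L^{(h)}R^{(h)}$ on the second half.
Then \eqref{recurrence} holds, and $B_m$ has rank at most one on each half.
Define linear maps $\ma,\mc$ on $U_m$, $\mb$ on $U_{m-1}$, and $\md$ on $U_{m+1}$ by
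\begin{equation*}
	\ma\phi=v_0\otimes\phi, \qquad \mb\phi=v_1\otimes\phi, \qquad \mc\phi=\phi\otimes v_1, \qquad \md\phi=\phi\otimes v_0.
\end{equation*}
From the definitions and \eqref{commute} we get
\begin{equation}\label{Bab}
	B\ma=q\ma\Delta+q^m\mb L, \qquad B\mb=\ma R+\mb(LR-q^m).
\end{equation}
The flip gives the same equations for $\mc,\md$, with $R$ and $L$ interchanged.
In terms of $\me=\ma+\mc$ and $\mk=(q-1)\me L+q^m\md$, they become
\begin{equation}\label{Bek}
\begin{split}
	B\me&=\me\Delta+\mk R+q^m\mb L, \\
	B\mk&=\mk(qRL-q^m)+q^{m+1}\me L-q^m\ma L+(q-1)q^m\mb L^2.
\end{split}
\end{equation}
For $t\in\K$, let $\Phi_t(\alpha,\beta)$ be $\Phi$ with the grading in which
\begin{equation}\label{grading}
	\me v_{i,j},\ \mk v_{i,j} \ \text{ have grade } j, \qquad \mb v_{i,j},\ (\ma-tq^{j-\beta}\me)v_{i,j} \ \text{ have grade } j+1.
\end{equation}
Using $\overline{U}$ in place of $U$, we obtain a quotient $\oP_t(\alpha,\beta)$.
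Passing from $U$ to $U\{r\}$ multiplies $B_h$ by $q^{rh}$, after a rescaling of $\mb$ and $\mk$.
Hence $\Phi_t(\alpha,\beta)$ has a filtration with factors
\begin{equation}\label{Phi filtration}
	\oP_{tq^{-s}}(\alpha-2r,\beta-2s)\langle s,r+s\rangle,
\end{equation}
indexed as in \eqref{W filtration}.
If $P$ is a cut and $P\nmid m+1$, then \eqref{factorization} and the flip give
\begin{equation}\label{Phi cut}
	\oP_t(\alpha,\beta)\cong\oP_t(\alpha_0,\beta_0)\boxtimes\oW(\alpha_1,\beta_1).
\end{equation}

Modulo the first half, \eqref{Bek} describes the action of $LR$ on $(V(1)\otimes U)_{m+1}$, where
\begin{equation}\label{quotient}
	\me\phi\leftrightarrow v_1\otimes\phi, \qquad \mk\phi\leftrightarrow v_0\otimes\phi.
\end{equation}
By \eqref{recurrence} with $q$ an indeterminate, this identification respects all the $B_h$.
For $t=0$, the first half is a submodule.
Applying Lemma \ref{ladder factors} to $V(1)\otimes\oV(\alpha)$, and the flip to the quotient, we obtain the following.

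\begin{lemma}\label{t=0}
The module $\oP_0(\alpha,\beta)$ has a filtration with factors of the forms
\begin{equation*}
	\oW(\alpha+1-2s,\beta)\langle 1,s\rangle, \qquad \oW(\beta,\alpha+1-2s)\langle\delta+s,s\rangle \qquad (s\geqslant 0).
\end{equation*}
Each form occurs once with $s=0$.
\end{lemma}

Let $\Theta$ be $[\alpha+1]$ times the averaging map of $V(1)\otimes V(\alpha)$.
It sends $v_0\otimes v_i$ and $v_1\otimes v_{i-1}$ to their sum multiplied by $q^i[\alpha+1-i]$ and by $[i]$, respectively.
We also view $\Theta$ as an endomorphism of the ladder $V(1)\otimes U$.

If $\alpha=\beta$, the flip $z\mapsto z^\flat$ maps the first half of $\Phi$ onto the second.
Let $u$ be the sum of the standard basis vectors of the first half.

\begin{lemma}\label{equal}
Let $\alpha=\beta$.
The vectors $z+z^\flat$, with $z$ in the first half, form a submodule of $\Phi_t(\alpha,\beta)$ which is independent of $t$.
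There is an isomorphism $\Phi_0(\alpha,\beta)\to\Phi_t(\alpha,\beta)$ which fixes these vectors and sends $u$ to $u-t(u+u^\flat)$.
\end{lemma}

\begin{proof}
Let $i+j=m$.
For $z=\ma v_{i,j}$ we have $z+z^\flat=\me v_{i,j}$.
For $z=\mb v_{i-1,j}$ we have $z^\flat=\md v_{i,j+1}$, so $z+z^\flat$ is $(q^{-i}-1)\me v_{i,j}$ plus a vector which has grade $j+1$ for all $t$.
This proves the first assertion.

Let $\theta=q^{-m-1}(1+(q-1)\Theta)$, so that $\theta u=u$.
For the two vectors $z$ above, $\theta z+(\theta z)^\flat$ has components in grades $j$ and $j+1$ only, and those of grade $j$ are $q^{-i}\me v_{i,j}$ and $0$, respectively.
Since $q^{-i}=q^{j-\beta}$, the vector $z-t(\theta z+(\theta z)^\flat)$ has grade $j+1$ in $\Phi_t(\alpha,\beta)$ in both cases.
This formula defines the isomorphism on the first half.
\end{proof}

Assume now that $[\delta][m+1]\ne 0$.
Let $N=\mx\overline{U}_m\oplus\my\overline{U}_m$ be the sum of two copies of $\overline{U}_m$, with
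\begin{equation}\label{BN}
	B\mx=\mx\Delta+q^{m+1}\my, \qquad B\my=\mx\Delta+\my(q\Delta-q^m).
\end{equation}
The $B_h$ are defined by \eqref{recurrence} with $q$ an indeterminate and $U$ in place of $\overline{U}$; the next proof shows that they specialize to $N$.
Write $\mx_j=\mx v_{m-j,j}$ and $\my_j=\my v_{m-j,j}$.
For $\xi\in\K$ and $j\in\Z$, put $\xi_j=[j]+q^j\xi$.
Let $N(\alpha,\beta;\xi)$ be $N$ with the grading in which $\mx_j$ has grade $j$ and $\mg_j=\my_j-\xi_j\mx_j$ has grade $j+1$.
The $\mx_j$ and $\mg_j$ with $f_j\ne 0$ form a basis.

\begin{proposition}\label{splitting}
Suppose that $[\delta][m+1]\ne 0$.
Then $\oP_t(\alpha,\beta)$ is isomorphic to $N\otimes\K^2$, graded as above with $\xi$ replaced by the matrix
\begin{equation*}
	\Xi=\begin{pmatrix} [-m-1] & tq^{-\delta}[-m-1][-\delta] \\ q^{-m-1} & [-\delta] \end{pmatrix}.
\end{equation*}
In particular, it has a filtration with two factors $N(\alpha,\beta;\xi)$, one for each root of
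\begin{equation}\label{quadratic}
	(\xi-[-m-1])(\xi-[-\delta])=tq^{-\beta-1}[-m-1][-\delta].
\end{equation}
It is their direct sum if the roots are distinct.
\end{proposition}

\begin{proof}
We work with $U$ over $\Z[q^{\pm1},t,\eta^{-1}]$, where $q,t$ are indeterminates and $\eta=q^\alpha[\delta][m+1]$.
All the maps below specialize to $\K$ and descend to $\overline{U}$.
Let $\hat{R}=R\otimes 1$ and $\hat{L}=1\otimes L$, and let $[I+c]$ multiply $v_{i,j}$ by $[i+c]$.
Then $\hat{R}$ commutes with $R$ and $\hat{L}$, and $\hat{L}$ commutes with $L$.
Evaluation at $v_{i,j}\in U_m$ gives
\begin{equation}\label{identities}
\begin{gathered}
	q^\alpha R\hat{L}-q^mL\hat{R}=q^\alpha\hat{L}R-q^m\hat{R}L=\eta, \\
	qL\hat{R}-\hat{R}L=[\alpha+1]-[I]-[I+1], \\
	[I]R-R[I]=q^m\hat{R}, \qquad [I+1]L-L[I]=q^\alpha\hat{L}.
\end{gathered}
\end{equation}
Define maps $U_m\to\Phi$ by
\begin{equation*}
	\mx'=\me, \qquad \mx''=\mk\hat{R}+q^\alpha\mb\hat{L}+\me[I+1],
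\end{equation*}
and define $\my',\my''$ by the first equation in \eqref{BN}.
By \eqref{Bab}, \eqref{Bek}, and \eqref{identities},
\begin{align*}
	q^{m+1}\my'&=\mk R+q^m\mb L, \\
	q^{m+1}\my''&=\eta\ma+\mk([\alpha+1]-[I])R+q^m\mb([\alpha+1]-[I+1])L \\
	&\qquad+\me(L[I+1]-[I+1]L)R.
\end{align*}
Apply these maps to $v_{m-j,j}$.
The values of $\mx',\mx''$ have grade $j$.
The values of $\my',\my''$ lie in grades $j$ and $j+1$, and their components of grade $j$ are the values of
\begin{equation*}
	[j-m-1]\mx'+q^{j-m-1}\mx'', \qquad tq^{j-\beta-m-1}\eta\,\mx'+[j-\delta]\mx''.
\end{equation*}
These are the columns of $[j]+q^j\Xi$.

Next we show that $(\mx',\my',\mx'',\my''):U_m^{\oplus 4}\to\Phi$ is bijective.
In the coordinates $\ma,\mb,\me,\mk$, only $\my''$ involves $\ma$, and it does so with a unit coefficient.
As $\mx'=\me$, it remains to invert
\begin{equation*}
	(\phi,\phi')\longmapsto(\psi_+,\psi_-)=(R\phi+\hat{R}\phi',\ q^mL\phi+q^\alpha\hat{L}\phi').
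\end{equation*}
By \eqref{identities}, $\eta\phi=q^\alpha\hat{L}\psi_+-\hat{R}\psi_-$ and $\eta\phi'=R\psi_--q^mL\psi_+$.
This left inverse is an inverse, since $U_{m-1},U_m,U_{m+1}$ have equal rank when $\alpha\ne\beta$.

It remains to verify the second equation in \eqref{BN}.
Given the first, it says that
\begin{equation}\label{admissible}
	B^2\mx-B\mx\bigl((q+1)\Delta-q^m\bigr)+\mx\Delta(q\Delta-q^m-q^{m+1})=0.
\end{equation}
By \eqref{Bab}, this holds for $\ma$, similarly for $\mc$, and so for $\mx'$.
Under \eqref{quotient} we have $\mx''=\Theta\mx'$, so $\mx''$ satisfies \eqref{admissible} modulo the first half.
Now write
\begin{equation*}
	\mx''=q^m\md\hat{R}+q^\alpha\mb\hat{L}+\me\bigl((q-1)L\hat{R}+[I+1]\bigr).
\end{equation*}
By the first line of \eqref{identities}, the flip carries the map $\mx''$ of $(\beta,\alpha)$ to $q^\delta\mx''$ plus a scalar multiple of $\mx'$.
Hence $\mx''$ satisfies \eqref{admissible} modulo the second half as well, and therefore exactly.
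Thus $B$ acts by \eqref{BN} on both $\mx'U_m+\my'U_m$ and $\mx''U_m+\my''U_m$.
By \eqref{recurrence}, each $B_h$ preserves these two summands and has the same matrix on them, with entries in our ring.
\end{proof}

The flip commutes with $\Delta$, and therefore
\begin{equation}\label{N flip}
	N(\alpha,\beta;\xi)\cong N(\beta,\alpha;\xi_\delta)\langle\delta,0\rangle.
\end{equation}
We call $\xi$ \emph{special} if $\xi_0\xi_\delta\xi_{m+1}\xi_{\beta+1}=0$, that is, if $\xi$ is one of $0$, $[-\delta]$, $[-m-1]$, $[-\beta-1]$.
This property is preserved by \eqref{N flip}.
Substitution in \eqref{quadratic} shows that
\begin{equation}\label{special roots}
\begin{gathered}
	[-\delta] \text{ is a root} \iff [-m-1] \text{ is a root} \iff t=0, \\
	[-\beta-1] \text{ is a root} \iff t=1, \qquad 0 \text{ is a root} \iff t=q^{\beta+1}.
\end{gathered}
\end{equation}

\begin{proposition}\label{N irreducible}
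Suppose that $[\delta][m+1]\ne 0$ and $\oW(\alpha,\beta)\ne 0$.
Then $N(\alpha,\beta;\xi)$ has level $m$ and polynomial
\begin{equation}\label{fN}
	\frac{1}{[m+1]}\sum_jf_j\bigl(\xi_{j+m+1}\zeta^j-q^{2m+1}\xi_{j-m}\zeta^{j+1}\bigr),
\end{equation}
and the image of $B_m$ is a line.
This line generates the module if $\xi_{m+1}\xi_{\beta+1}\ne 0$, and it lies in every non-zero submodule if $\xi_0\xi_\delta\ne 0$.
If $\xi$ is not special, then the module is irreducible, and the coefficients of \eqref{fN} in its least and greatest grades are non-zero.
\end{proposition}

\begin{proof}
Define a vector $\mn$ and a linear form $\mn^*$ by
\begin{gather*}
	\mn=\sum_j\bigl([m+1]\mx_j+q^{m+1}\my_j\bigr)=\sum_j\bigl(\xi_{j+m+1}\mx_j+q^{m+1}\mg_j\bigr), \\
	\mn^*(\mx_j)=f_j, \qquad \mn^*(\my_j)=[m]f_j, \qquad \text{so that} \quad \mn^*(\mg_j)=-q^m\xi_{j-m}f_j.
\end{gather*}
First let $q$ be an indeterminate.
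By \eqref{BN}, $\mn$ and $\mn^*$ are right and left eigenvectors of $B$ with eigenvalue $[m][m+2]$, and hence of $B_m$ with eigenvalue $\gauss{2m+1}{m}$.
Since $B_m$ has rank two on $\Phi$, it has rank one on $N$.
As $\mn^*(\mn)=[m+1]\gauss{2m+1}{m}$, we get $[m+1]B_mz=\mn^*(z)\mn$ for all $z$.
This identity specializes to $\K$ and gives \eqref{fN}.

The coefficients of $\Delta v_{m-j,j}$ in grades $j+1$ and $j-1$ are
\begin{equation*}
	r_j=[j+1][j+1-\delta], \qquad l_j=q^{2j-\delta-1}[m-j+1][\beta-j+1],
\end{equation*}
and $f_{j+1}r_j=f_jl_{j+1}$.
The part $B^+$ of $B$ that raises the grade by one is given by
\begin{equation*}
	B^+\mx_j=r_j\mx_{j+1}+q^{m+1}\mg_j, \qquad B^+\mg_j=qr_j\mg_{j+1}.
\end{equation*}
We examine grade $k$, which is spanned by $\mg_{k-1}$ and $\mx_k$.
Powers of $q$ and signs are suppressed.

If $f_{k-1}=0\ne f_k$, then $r_{k-1}=0$, so $[k]=0$ or $[k-\delta]=0$.
The coefficient of $\mx_k$ in $\mn$ is then $\xi_{m+1}$ or $\xi_{\beta+1}$, while $\mn^*(\mx_k)\ne 0$.

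If $f_{k-1}\ne 0=f_k$, then $l_k=0$.
Hence $\mn^*(\mg_{k-1})$ is $\xi_0f_{k-1}$ or $\xi_\delta f_{k-1}$, while $E_k^*\mn\ne 0$.

If $f_{k-1}f_k\ne 0$, then the vectors $E_k^*\mn$ and $B^+E_{k-1}^*\mn$ have determinant
\begin{equation*}
	(qbc+a)(1+qa)-a(1+qb)(1+qc)=q(a-b)(a-c),
\end{equation*}
where $a=\xi_{k+m}$, $b=[k-1]$, and $c=[k-1-\delta]$.
This is $\xi_{m+1}\xi_{\beta+1}$.
In the same case, the restrictions of $\mn^*$ and $\mn^*B^+$ to grade $k$ have determinant $f_{k-1}f_k$ times
\begin{equation*}
	(a+q^m)(bc+q^ma)-a(b+q^m)(c+q^m)=q^m(a-b)(a-c),
\end{equation*}
where now $a=[m]-\xi_k$, $b=[m]-[k]$, and $c=[m]-[k-\delta]$.
This is $\xi_0\xi_\delta$.

Thus $\mn$ generates the module if $\xi_{m+1}\xi_{\beta+1}\ne 0$.
If $\xi_0\xi_\delta\ne 0$, then $\mn^*$ vanishes on no non-zero submodule, and so every such submodule contains $\mn$.
The last assertion follows, the extreme grades being covered by the first two cases.
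\end{proof}

When $[\delta][m+1]=0$, the dependence on $t$ either disappears or passes to a higher place value.

\begin{proposition}\label{Phi factors}
Let $P$ be the largest place value dividing both $\delta$ and $m+1$.
Every composition factor of $\oP_t(\alpha,\beta)$ is one of the following:
\begin{enumerate}
\item a composition factor of $\oP_0(\alpha,\beta)$ or of $\oP_0(\beta,\alpha)\langle\delta,0\rangle$;
\item a module $\Sigma_P\boxtimes N(\alpha_1,\beta_1;\xi)$, of level $m$, where $\xi$ is a non-special root of the equation \eqref{quadratic} for $\alpha_1,\beta_1$, and $t$, with $q=1$ if $P>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $[\delta][m+1]\ne 0$.
By \eqref{N flip} and \eqref{special roots}, $N(\alpha,\beta;\xi)$ with $\xi$ special is a subquotient of $\oP_0(\alpha,\beta)$ or of $\oP_0(\beta,\alpha)\langle\delta,0\rangle$.
So the result follows from Propositions \ref{splitting} and \ref{N irreducible}.
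If $p=0$, the only other case is $\delta=0$, and Lemma \ref{equal} applies.

Let $p>0$.
For the rest of the proof, subscripts refer to the place value $\ell$.
If $[m+1]=0\ne[\delta]$, then $m_0=\ell-1\ne\alpha_0$, so $\overline{U}_m=0$ by Lemma \ref{cuts}, and $t$ does not enter \eqref{grading}.
If $[\delta]=0\ne[m+1]$, then $\alpha_0=\beta_0=m_0$, and $\oP_t(\alpha,\beta)\cong\oP_0(\alpha,\beta)$ by \eqref{Phi cut} and Lemma \ref{equal}.

Finally let $[\delta]=[m+1]=0$, so that $\alpha_0=\beta_0=m_0=n$, where $n=\ell-1$.
We claim that $\oP_t(\alpha,\beta)$ has a filtration with three factors, of which the middle one is $\Sigma_\ell\boxtimes\oP_t(\alpha_1,\beta_1)$ and the other two are independent of $t$.
This suffices by induction on $m$, since the claim also applies to $\oP_0(\alpha,\beta)$ and $\oP_0(\beta,\alpha)$, and since $\Sigma_\ell\boxtimes(\Sigma_{P'}\boxtimes Y)=\Sigma_{\ell P'}\boxtimes Y$.

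Let $\Phi^0=\Phi_t(n,n)$, with $u$ and $u^\flat$ as in Lemma \ref{equal}.
As a graded space,
\begin{equation*}
	\oP_t(\alpha,\beta)=(\Phi^0\otimes U^1_{m_1})\oplus C, \qquad C=\mb(v_{n,n}\otimes U^1_{m_1-1})\oplus\md(v_{0,0}\otimes U^1_{m_1+1}).
\end{equation*}
No $\gauss{2\ell-1}{s}$ with $0\leqslant s<2\ell$ vanishes.
So averaging gives $V(1)\otimes V(n)\otimes V(n)=V(2\ell-1)\oplus Z$, where the depths of $Z$ are less than $2\ell-1$.
Apply \eqref{factorization} to $Z$, factorize $V(2\ell-1)$ into $V(n)$ and $V(1)$ as in \eqref{Steinberg}, and use the flip for the second half.
Disregarding the grades, we obtain
\begin{equation}\label{ungraded}
	\oP_t(\alpha,\beta)=\bigl(\ker B_n|_{\Phi^0}\boxtimes\oW(\alpha_1,\beta_1)\bigr)\oplus\bigl(\Sigma_\ell\boxtimes\oP_t(\alpha_1,\beta_1)\bigr).
\end{equation}
Here the maps $\ma,\mb,\mc,\md$ of the second summand send $\phi$ to $u\otimes\phi$, $\mb(v_{n,n}\otimes\phi)$, $u^\flat\otimes\phi$, and $\md(v_{0,0}\otimes\phi)$, respectively.

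There are submodules $Y_1\subset Y_2$ of $\Phi^0$ such that $B_nY_1=0$, and such that $Y_2/Y_1$ has the basis $u+u^\flat$, $u-t(u+u^\flat)$, of grades $0$ and $\ell$.
Indeed, by Lemma \ref{equal} we may take $t=0$.
By the same lemma and \eqref{quotient}, $\Phi^0$ is then the direct sum of the parts of depths $n+1$ and $n$ of $V(1)\otimes V(n)\otimes V(n)$.
The images of $B_n$ on these are spanned by $u+u^\flat$ and by $u$.
Let $Y_2$ come from $V(\ell)\subset V(1)\otimes V(n)$, and let $Y_1$ come from the kernel of $V(\ell)\to\oV(\ell)=\K v_0+\K v_\ell$.
Then $Y_2/Y_1$ has the basis $v_\ell\otimes v_0$, $v_0\otimes v_n$, of grades $0$ and $\ell$, and $B_n$ kills neither vector.
This gives the stated properties.

By \eqref{ungraded}, the graded subspaces $Y_1\otimes U^1_{m_1}\subset(Y_2\otimes U^1_{m_1})\oplus C$ are submodules.
Their quotient is $\Sigma_\ell\boxtimes\oP_t(\alpha_1,\beta_1)$, with the grading prescribed by \eqref{grading} for $q=1$.
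The other two factors are $Y_1\boxtimes\oW(\alpha_1,\beta_1)$ and $(\Phi^0/Y_2)\boxtimes\oW(\alpha_1,\beta_1)$, whose isomorphism classes do not depend on $t$.
This proves the claim.
\end{proof}

We say that an irreducible module $Y$ has \emph{type I} if $Y\approx\oW(\alpha,\beta)$ for some $\alpha,\beta$ with odd sum.
It has \emph{type II} if $Y\approx\Sigma_P\boxtimes N(\alpha,\beta;\xi)$ for some $P,\alpha,\beta$ and some non-special $\xi$.
In both cases, if $m$ is the level, then $B_m$ has rank one, and the lowest and highest terms of $f_Y$ have degrees $\epsilon$ and $\epsilon+d$.

\begin{proposition}\label{isomorphism}
A module of type I or II is determined up to isomorphism by its level, its endpoint, its diameter, and the lowest coefficient of its polynomial.
In particular, it is determined by its level and its polynomial.
No module has both types.
\end{proposition}

\begin{proof}
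Let $m$ be the level, and let $P$ be the largest place value dividing $m+1$.
For either type, the module is $\approx\Sigma_P\boxtimes Y$, where $Y$ is of the form $\oW$ or $N$.
Passing to $Y$, we may assume that $[m+1]\ne 0$.
Let $d$ be the diameter, and put $\gamma=2m+1-d$.
For type I, Proposition \ref{normal form} shows that the lowest coefficient is $\gauss{\gamma}{m}$ or $\gauss{\gamma}{m+1}$, and that it determines the module up to $\approx$.

Now consider $N(\alpha,\beta;\xi)$, so that $\oW(\alpha,\beta)$ has diameter $d-1$.
At a cut, $B$ and $\Delta$ act on the first factor of \eqref{Phi cut} only.
Embedding $N$ by $\mx'$ and $\my'$, we thus get
\begin{equation*}
	N(\alpha,\beta;\xi)\cong N(\alpha_0,\beta_0;\xi)\boxtimes\oW(\alpha_1,\beta_1).
\end{equation*}
Hence the moves preserve $N(\alpha,\beta;\xi)$ up to $\approx$.
They also preserve $\alpha$ and $\beta$ modulo $\ell$, and so the special values.
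By Proposition \ref{normal form} and \eqref{N flip}, we may assume that $(\alpha,\beta)=(\gamma,d-1)$ and $\gauss{\gamma}{m}\ne 0$.
The lowest coefficient is then $\gauss{\gamma}{m}\xi_{m+1}/[m+1]$, which determines $\xi$.
It equals $\gauss{\gamma}{m}$ only for $\xi=0$, and $\gauss{\gamma}{m+1}$ only for $\xi=[-\beta-1]$, and these values are special.
\end{proof}

\section{The Terwilliger algebra $T=T_{\K}(x)$}
\label{sec:T}

We return to $\tilde{J}_q(2D+1,D)$, so $q$ is again a prime power.
The matrices
\begin{equation*}
	B_h=\sum_{i=0}^h\gauss{D-i}{D-h}A_i \qquad (0\leqslant h\leqslant D)
\end{equation*}
have the same $\Z$-span as the $A_i$, and $B=A+[D]$.
Thus $T$-modules are modules in the sense of Section \ref{sec:W}.
For $J_q(2D+1,D)$ the corresponding matrices are the $R^{(h)}L^{(h)}$.
As the intersection arrays agree, \eqref{recurrence} holds with $m=D$.
To identify a module over $\C$, it is therefore enough to know $B$ and the grading.

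For $\lambda=(\nu,\kappa,\rho)$, put $m=D-\nu-\kappa-\rho$ and
\begin{align*}
	W_\lambda&=W(D-2\nu-\rho,\ D+1-2\kappa-\rho)\langle\kappa+\rho,D-m\rangle, \\
	\Phi_\lambda&=\Phi_{q^{-\kappa}}(D-2\nu-\rho,\ D-2\kappa-\rho)\langle\kappa+\rho,D-m\rangle.
\end{align*}
Define $\oW_\lambda$ and $\oP_\lambda$ in the same way.
When dealing with $\Phi_\lambda$, we let $\alpha,\beta,t$ be its parameters, so that $\delta=\nu-\kappa$, and we put $N_{\lambda,\xi}=N(\alpha,\beta;\xi)\langle\kappa+\rho,D-m\rangle$.
Up to a power of $q$, the discriminant of \eqref{quadratic} is the integer
\begin{equation*}
	\operatorname{disc}\lambda=q^{2\nu}[D-2\nu-\rho+1]^2+4([\nu]-[\kappa])[D-\nu-\kappa-\rho+1].
\end{equation*}
We need the following sets of triples:
\begin{align*}
	\Lambda&=\{(\nu,\kappa,\rho)\in\Z_{\geqslant 0}^3:2\nu+\rho\leqslant D,\ 2\kappa+\rho\leqslant D+1\}, \\
	\Lambda''&=\Lambda\cup\{(-1,\kappa,\rho):\kappa,\rho\geqslant 1,\ 2\kappa+\rho\leqslant D+1\}, \\
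	\Lambda'&=\{\lambda\in\Lambda:\kappa+\rho>0\}, \qquad \Pi=\{\lambda\in\Lambda:2\kappa+\rho\leqslant D\}.
\end{align*}

We use two known results over $\C$.
The first is the decomposition of the subspace ladder; see \cite{Wat} and \cite[Theorem 2.1]{TW}.
Fix an $a$-dimensional subspace $x_0$ of $\mathbb{F}_q^{a+b}$, and give the ladder the second grading $j(y)=\dim y-\dim x_0\cap y$.
It is then a direct sum of copies of
\begin{equation}\label{Watanabe}
	\bigl(V(a-2\nu-\rho)\otimes V(b-2\kappa-\rho)\bigr)\{\nu+\kappa+\rho\},
\end{equation}
in which $v_{i,j}$ has second grade $j+\kappa+\rho$.
The triples that occur are those in $\Z_{\geqslant 0}^3$ for which both sizes are non-negative.
In the notation of \cite{TW}, $\mu=\kappa+\rho$ and $v_{i,j}=q^{-ij}w_{\nu+i,\mu+j}/([i]![j]!)$.

The second is the classification in \cite[Theorems 4.2--4.4]{TW}.
For $x\in X''$, the irreducible $T_{\C}(x)$-modules are indexed by $\iota\in\{0,1\}$ and integers $\epsilon,\epsilon^*,d\geqslant 0$ with
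\begin{equation*}
	\max\{\epsilon,\epsilon^*\}+d\leqslant D\leqslant 2\min\{\epsilon,\epsilon^*\}+d.
\end{equation*}
For $\iota=0$ one requires $\epsilon^*\geqslant\epsilon$ and $(\epsilon,\epsilon^*,d)\ne(D,D,0)$.
For $\iota=1$ one requires $\epsilon^*\geqslant\epsilon-1$ and $2\epsilon+d>D$.
The module is thin, with grades $\epsilon+k$ $(0\leqslant k\leqslant d)$.
With $m=D-\epsilon^*$, the matrix of $B$ is tridiagonal with row sums $q^{\epsilon^*}[m][m+2]$, and its entries at $(k,k-1)$ and $(k,k+1)$ are
\begin{equation*}
	q^{\epsilon^*}[k][m-d+k+\iota], \qquad q^{D-d+2k+1+\iota}[d-k][m-k+1-\iota].
\end{equation*}
(The parameter $r$ of \cite{TW} is $q^{\iota-m-2}$.)
This is the matrix of $B$ on $W_\lambda$, where
\begin{equation*}
	\lambda=\begin{cases} (D-\epsilon-d,\ \epsilon^*-\epsilon,\ 2\epsilon+d-D) & \text{if } \iota=0, \\ (\epsilon^*-\epsilon,\ D+1-\epsilon-d,\ 2\epsilon+d-D-1) & \text{if } \iota=1. \end{cases}
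\end{equation*}
These triples fill $\Lambda''\setminus\{(0,0,D)\}$, and $W_{(0,0,D)}\cong W_{(0,1,D-1)}$.
So the classification takes the following form.

\begin{theorem}[\cite{TW}]\label{complex thin}
For $x\in X''$, the irreducible $T_{\C}(x)$-modules are the $W_\lambda$ with $\lambda\in\Lambda''$.
\end{theorem}

Next let $x\in X'$.
Put $x_0=x\cap H$ and fix a vector $o\in x\setminus H$.
The map $y\mapsto\{v\in H:o+v\in y\}$ identifies $X'$ with the set of affine $D$-flats of $H$, and $x$ with $x_0$.
Two flats are adjacent when they span a $(D+1)$-flat, and $z\in X''$ is adjacent to the flats whose direction contains $z$.
We have $\partial(x,z)=j(z)+1$, and $\partial(x,F)=\dim\operatorname{span}(x_0,F)-D$ for a flat $F$.

Let $\mathcal{U}$ be the subspace ladder of $H$.
Let $\Phi(\mathcal{U})$ be given by the construction of Section \ref{sec:Phi} with $\mathcal{U}$ in place of $U$, with $m=\beta=D$, and with $t=1$.
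Over $\C$, \eqref{Watanabe} shows that $\Phi(\mathcal{U})$ is a direct sum of copies of the $\Phi_\lambda$ $(\lambda\in\Pi)$, each of which occurs.
Define a linear map $\Psi$ from $\Phi(\mathcal{U})$ to the span of $X$ as follows.
For subspaces $z,y,w$ of $H$ of dimensions $D-1,D,D+1$, let $\Psi\mb z=z$, let $\Psi\ma y$ be the sum of the cosets of $y$, and let
\begin{equation*}
	\Psi\me y=\sum_{v\in x_0}(v+y), \qquad \Psi\mk w=\sum_{v\in x_0}\ \sum_{v\notin F\subset v+w}F.
\end{equation*}

\begin{lemma}\label{Psi}
The map $\Psi$ is a homomorphism over $\Z[1/q]$.
It sends the second half into the space $\mathcal{Z}$ of vectors supported on $X'$ with sum zero on every parallel class.
If $p\nmid q$, its kernel over $\K$ lies in the second half.
\end{lemma}

\begin{proof}
The vector $\Psi\me y$ is $q^{D-j(y)}$ times the sum of the cosets of $y$ that meet $x_0$.
The flats $F$ in $\Psi\mk w$ satisfy $\operatorname{span}(x_0,F)=x_0+w$.
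So $\Psi$ respects \eqref{grading}.
A flat has $q^D-1$ neighbors of its own direction, and $q$ neighbors of each adjacent direction; together with the adjacencies involving $X''$, this gives \eqref{Bab}.

Let $\me_0$ and $\mk_0$ be the terms $v=0$ of $\Psi\me$ and $\Psi\mk$.
By translation, \eqref{Bek} follows from
\begin{align*}
	B\me_0&=(\me_0L+\mk_0)R+\Psi\mb L, \\
	B\mk_0&=\mk_0(qRL-q^D)+q^{D+1}\me_0L-\Psi\ma L+(q-1)\Psi\mb L^2.
\end{align*}
The first holds because $(\me_0L+\mk_0)w$ is the sum of all $D$-flats in $w$.
In the second, both sides applied to $w$ have the following coefficients, all others being zero:
\begin{center}
\begin{tabular}{ll}
$q^2-1$ & at $z\subset w$; \\
$q^{D+1}-1$ & at $F\subset w$ with $0\in F$; \\
$q^{D+1}-2+[D]$ & at $F\subset w$ with $0\notin F$; \\
$q-1$ & at $F\not\subset w$ whose direction lies in $w$; \\
$q$ & at $F$ such that $F\cap w$ is a $(D-1)$-flat missing $0$.
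\end{tabular}
\end{center}
By \eqref{recurrence}, $\Psi$ commutes with all the $B_h$.

Finally, $\Psi\ma y$ and $\Psi\me y$ have sum $q^D$ on the parallel class of $y$, and $\Psi\mk w$ has sum $(q-1)q^D$ on the class of each $y\subset w$.
Hence $\Psi\mc$ and $\Psi\md$ take values in $\mathcal{Z}$, while the first half maps injectively modulo $\mathcal{Z}$.
\end{proof}

To find the kernel, assume that $q[D+1]!\ne 0$ in $\K$, as is the case for $\K=\C$.
By \eqref{grading}, the vectors of grade $j$ in the second half of $\Phi_t(\alpha,\beta)$ are the vectors $c\,\mc v_{i,j-1}+c'\,\md v_{i,j}$, where $i+j=m+1$ and the scalars $c,c'$ satisfy
\begin{equation}\label{homogeneous}
	(1-tq^{j-1-\beta})c=(1-q^{j-1-\beta})c' \qquad \text{if } j\geqslant 1.
\end{equation}
So a submodule lying in the second half is also graded by the depth in $V(\beta)\otimes V(1)$.
Averaging splits this ladder into $V(\beta+1)$ and $V(\beta-1)\{1\}$.
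For that grading, Lemma \ref{W irreducible} and the flip show that the second half is the direct sum of modules $K^+$ and $K^-$ of type I (up to the rescaling of the $B_h$), of levels $m$ and $m-1$; the latter is absent if $\beta=0$.
They are spanned by the vectors with $(c,c')=(1,1)$ and $(c,c')=([\beta-j+1],-q^{\beta-j+1}[j])$, respectively.
By \eqref{homogeneous}, $K^+$ is a submodule of $\Phi_t(\alpha,\beta)$ exactly when $t=1$, and $K^-$ is one exactly when $t=q^{\beta+1}$.

If $\kappa=0$, let $K_\lambda$ be the submodule $K^+$ of $\Phi_\lambda$.
It is defined over $\Z[1/q]$, and $K_\lambda\cong W_{(-1,\nu,\rho+1)}$ by the flip.
If $\kappa>0$, let $K_\lambda=0$.

\begin{proposition}\label{decomposition}
For $x\in X'$, the module $\C X$ is a direct sum of copies of the $W_\lambda$ $(\lambda\in\Lambda')$ and the $\Phi_\lambda/K_\lambda$ $(\lambda\in\Pi)$, each of which occurs.
\end{proposition}

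\begin{proof}
We compare with the Grassmann graph $\Gamma$ on all $(D+1)$-dimensional subspaces, in the spirit of \cite{Mun}.
The two adjacency matrices agree on $\mathcal{Z}$, and the distances from $x$ agree on $X'$.
So the two graphs have the same submodules inside $\mathcal{Z}$.
By duality and \eqref{Watanabe} with $(a,b)=(D,D+1)$, the irreducible modules of $\Gamma$ are the $W_\lambda$ with $\lambda\in\Lambda$.
The summands \eqref{Watanabe} with $\kappa=\rho=0$ are those generated by vectors of second grade $0$.
Hence the corresponding $W_\lambda$ add up to the space $\mathcal{F}$ of functions of a vertex $y$ that depend only on $x+y$.
The constituents of $\mathcal{F}^\perp$ are thus the $W_\lambda$ with $\lambda\in\Lambda'$.

Project $\ker\Psi$ to the summands $\Phi_\lambda$.
As $t=q^{-\kappa}$, the preceding discussion shows that $\ker\Psi$ lies in the sum of the $K_\lambda$.
For $\lambda\in\Lambda$, the endpoint $\max\{\nu,\kappa\}+\rho$ of $W_\lambda$ is at most $D-m$.
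A non-zero $K_\lambda$ violates this inequality, so it is not a module of $\Gamma$, and therefore $\Psi K_\lambda=0$.
Hence $\mathcal{S}=\operatorname{im}\Psi$ is a direct sum of the $\Phi_\lambda/K_\lambda$.

Let $\mathcal{S}^\perp$ be its orthogonal complement in $\C X$; it lies in $\mathcal{Z}$.
The restriction of $\mathcal{F}$ to $X'$ is spanned by the characteristic vectors of the sets $\{F:\operatorname{span}(x_0,F)=Z\}$, where $x_0\subset Z\subset H$.
The affine maps preserving $x_0$ and $Z$ have at most two orbits on such a set: the flats that meet $x_0$ and those that do not.
The invariant vector $\sum_{x_0+y=Z}\Psi\me y$ has the first orbit as its support, and the invariant vector $\sum_{x_0+w=Z}\Psi\mk w$ is supported in the set and is positive on the second orbit.
So these characteristic vectors lie in $\mathcal{S}$, and $\mathcal{S}^\perp\subset\mathcal{F}^\perp$.

Conversely, let $\mathcal{I}$ be an isotypic component of $\mathcal{F}^\perp$.
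It is invariant under the stabilizer $G$ of $x$ in $\mathrm{GL}_{2D+1}(q)$.
Let $g\in G$ be a transvection with axis $H$ and center in $x$; it acts on flats as a translation by a vector of $x_0$.
It fixes all vectors of $\mathcal{S}$ and all subspaces of $H$, so the homomorphic image $(g-1)\mathcal{I}$ of $\mathcal{I}$ lies in $\mathcal{S}^\perp$.
Suppose that all these images are zero.
The $G$-conjugates of such $g$ generate a group containing all transvections with center in $x$, and this group is transitive on the vertices $y$ with given $x+y$.
It fixes $\mathcal{I}$ pointwise, so $\mathcal{I}\subset\mathcal{F}$, a contradiction.
Thus every $W_\lambda$ with $\lambda\in\Lambda'$ occurs in $\mathcal{S}^\perp$.
\end{proof}

Let $p\nmid q$.
By Lemma \ref{t=0} and Proposition \ref{Phi factors}, a composition factor of $\oP_\lambda$ is either
\begin{equation}\label{list II}
	\bigl(\Sigma_P\boxtimes N(\alpha_1,\beta_1;\xi)\bigr)\langle\kappa+\rho,D-m\rangle,
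\end{equation}
with $P$ and $\xi$ as in that proposition, or one of
\begin{equation}\label{list I}
	\oW_{(\nu-1+s,\kappa,\rho+1)}, \quad \oW_{(\kappa,\nu+s,\rho)}, \quad \oW_{(\kappa-1+s,\nu,\rho+1)}, \quad \oW_{(\nu,\kappa+s,\rho)} \qquad (s\geqslant 0).
\end{equation}
The factors of level less than $m$ have $s\geqslant 1$, so their triples lie in $\Lambda'$.

\begin{proposition}\label{complex non-thin}
For $x\in X'$, the irreducible $T_{\C}(x)$-modules are $W_{(0,0,0)}$, the $W_\lambda$ with $\lambda\in\Lambda'$, and the $N_{\lambda,\xi}$, where $\lambda\in\Pi$, $\nu\ne\kappa$, and $\xi\ne[-\beta-1]$ is a root of \eqref{quadratic}.
\end{proposition}

\begin{proof}
We only need to identify the factors of level $m$ of each $\Phi_\lambda$.
There are two, since $B_m$ has rank two.
If $\nu=\kappa$, they are $W_{(\nu-1,\nu,\rho+1)}$ and $W_{(\nu,\nu,\rho)}$, by Lemmas \ref{t=0} and \ref{equal}.
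Apart from $K_\lambda$ and $W_{(0,0,0)}$, these have triples in $\Lambda'$.
If $\nu\ne\kappa>0$, neither root is special, by \eqref{special roots}.
If $\nu>\kappa=0$, then $\operatorname{disc}\lambda>0$, so the roots are $[-\beta-1]$ and a non-special $\xi$.
In this case the two factors are $K_\lambda$ and $N_{\lambda,\xi}$.
\end{proof}

The polynomial $f_Y$ of an irreducible $T_{\C}(x)$-module $Y$ is now explicit.
It is $q^{m(D-m)}\zeta^{\kappa+\rho}$ times $\sum_jf_j\zeta^j$ if $Y=W_\lambda$, and the same factor times \eqref{fN} if $Y=N_{\lambda,\xi}$; here $f_j$ is given by \eqref{fj}.
Its coefficients are algebraic integers, being sums of eigenvalues of the integer matrices $E_k^*B_m$.
Fix a ring homomorphism from the algebraic integers to $\K$, and let $\bar{f}_Y$ be the image of $f_Y$.

\begin{theorem}\label{main}
Let $x\in X$, and suppose that $p\nmid q$.
\begin{enumerate}
\item An irreducible $T$-module is determined up to isomorphism by its level and its polynomial.
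\item The pairs that occur are exactly the pairs $(m,\bar{f}_Y)$ with $\bar{f}_Y\ne 0$, where $Y$ runs over the modules in Theorem \ref{complex thin} if $x\in X''$ and in Proposition \ref{complex non-thin} if $x\in X'$, and $m$ is the level of $Y$.
\item The irreducible $T$-module corresponding to $Y=W_\lambda$ is $\oW_\lambda$.
The one corresponding to $Y=N_{\lambda,\xi}$ is the module with polynomial $\bar{f}_Y$ among those in \eqref{list II} and those in \eqref{list I} with $s=0$.
\end{enumerate}
In particular, for $x\in X''$ the irreducible $T$-modules are the non-zero $\oW_\lambda$ with $\lambda\in\Lambda''$, and they are thin.
For $x\in X'$, each $E_i^*$ has rank at most two on every irreducible $T$-module.
\end{theorem}

\begin{proof}
The irreducible $T$-modules are the composition factors of the faithful module $\K X$.
By the Brauer--Nesbitt theorem, the composition factors of the reduction of a lattice depend only on those of its complexification.
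So we must find the composition factors over $\K$ of the modules in Theorem \ref{complex thin} and Proposition \ref{decomposition}.

By \eqref{W filtration} and Lemma \ref{W irreducible}, the factors of $W_\lambda$ are of the form $\oW_{(\nu+r,\kappa+s,\rho)}$, and $\oW_\lambda$ is among them unless it is zero.
The new triples stay in $\Lambda''$ if $\lambda\in\Lambda''$, and in $\Lambda'$ if $\lambda\in\Lambda'$.
By \eqref{Phi filtration}, $\Phi_\lambda$ is filtered by modules $\oP_{(\nu+r,\kappa+s,\rho)}$, whose factors are listed in \eqref{list II} and \eqref{list I}.
So every irreducible $T$-module of level $m$ is $Y'\langle 0,D-m\rangle$ with $Y'$ of type I or II.
Proposition \ref{isomorphism} now gives the first assertion, and the proof is complete for $x\in X''$.

Let $x\in X'$.
Over $\C$ as well as over $\K$, the polynomials of the factors of level $m$ of $\Phi_\lambda/K_\lambda$ are the non-zero eigenvalues of $B_m\sum_k\zeta^kE_k^*$.
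Indeed, $B_m$ has rank one on each such factor and vanishes on the others.
Characteristic polynomials commute with reduction.
So the polynomials of these factors over $\K$ are the non-zero reductions of those over $\C$.
Since $\Phi_\lambda$ and $\oP_\lambda$ have the same factors of level $m$, every pair in the second assertion occurs, and the third assertion holds.

Conversely, let $Y'$ be an irreducible $T$-module which is not of the form $\oW_{\lambda'}$ with $\lambda'\in\Lambda'$.
Then $Y'$ is a factor of some $\Phi_\lambda/K_\lambda$.
Let $\overline{K}_\lambda=\oW_{(-1,\nu,\rho+1)}$ if $\kappa=0$, and $\overline{K}_\lambda=0$ otherwise.
For each factor $\oP_{\lambda'}$ in the filtration \eqref{Phi filtration} of $\Phi_\lambda$ with $\overline{K}_{\lambda'}\ne 0$, the filtration \eqref{W filtration} of $K_\lambda$ has a corresponding factor $\overline{K}_{\lambda'}$; both are indexed by the same composition factor of $V(\alpha)$.
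Hence, for some $\lambda'\in\Pi$, the multiplicity of $Y'$ in $\oP_{\lambda'}$ exceeds that in $\overline{K}_{\lambda'}$.
By the comment after \eqref{list I}, the level of $Y'$ is the number $m$ attached to $\lambda'$.
At this level, the multiplicities are unchanged if the bars are removed.
Thus $Y'$ is a factor of level $m$ of $\Phi_{\lambda'}/K_{\lambda'}$, and by the previous paragraph its pair is one of those listed.
\end{proof}

We next consider the characteristic of $\mathbb{F}_q$.

\begin{theorem}\label{defining}
Let $x\in X$, and suppose that $p\mid q$.
Then $T$ has exactly $D+1$ irreducible modules $Y_0,\dots,Y_D$, all of dimension one.
On $Y_i$ we have $E_i^*=1$ and $A_2=\dots=A_D=0$.
Moreover, $A=0$ on $Y_0$, and $A=-1$ on the others.
\end{theorem}

\begin{proof}
Now $B_h=A_0+\dots+A_h$.
So we must show that the composition factors of $\K X$ are one-dimensional, and that $B_1,\dots,B_D$ act as $1$ in grade $0$ and as $0$ in the other grades.
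The $W_\lambda$ are defined over $\Z$.
Modulo $p$, the operator $B_h$ on $W_{(0,0,0)}$ sends $v_{D,0}$ to $\sum_{j\leqslant h}v_{D-j,j}$, and sends $v_{i,j}$ to $v_{i-h,j+h}$ if $j>0$.
This yields $Y_0,\dots,Y_D$, and accounts for the one-dimensional space $E_0^*\K X$.
It remains to find, for the other irreducible complex modules, lattices on which $B_1,\dots,B_D$ vanish modulo $p$.
For the other $W_\lambda$ this is clear, since $D-m>0$.
For the $N_{\lambda,\xi}$, it is enough to treat $\Phi_\lambda$ with $\nu\ne\kappa$.

On $\Phi_t(\alpha,\beta)$ we have
\begin{equation*}
	B_h\ma=q^h\ma R^{(h)}L^{(h)}+q^m\mb R^{(h-1)}L^{(h)},
\end{equation*}
together with the flipped formula for $B_h\mc$, and the $B_h$ are integral in the standard basis.
Hence the $\Z$-span of the values of $\me,q^m\md,q^m\ma,q^m\mb$ at the $v_{i,j}$ is invariant under the $B_h$.
We may replace $q^m\md$ by $\mk$ here.
Let $c=\min\{\nu,\kappa\}$.
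The lattice spanned by the values of $\me,\mk,q^{m+c}\ma,q^{m+c}\mb$ is then invariant under the $q^cB_h$.
It is graded by \eqref{grading}, because $m+c-\kappa+j-\beta\geqslant 0$ whenever $j\geqslant\max\{0,\delta\}$.
On $\Phi_\lambda$, the operator $B_h$ is multiplied by $q^{h(\nu+\kappa+\rho)}$, and $\nu+\kappa+\rho>c$.
So it vanishes modulo $p$ for $h\geqslant 1$.
\end{proof}

\begin{theorem}\label{semisimple}
For $x\in X''$, the algebra $T$ is semisimple if and only if $q[D+1]!\ne 0$ in $\K$.
For $x\in X'$, it is semisimple if and only if
\begin{equation*}
	q(q-1)[D+1]!\prod_{\lambda\in\Pi,\ \nu\ne\kappa}\operatorname{disc}\lambda\ne 0 \quad \text{in } \K.
\end{equation*}
\end{theorem}

\begin{proof}
If $T$ is semisimple, then no valency $k_i=q^{i^2}\gauss{D}{i}\gauss{D+1}{i}$ vanishes in $\K$ \cite{Han}.
From $k_1\ne 0$ we get $q[D+1]\ne 0$.
If $\ell\leqslant D$, then $k_{\ell-1}\ne 0$ forces $D\equiv-1\pmod{\ell}$, that is, $[D+1]=0$.
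Hence $q[D+1]!\ne 0$, which we assume from now on.

Then $\oV(n)=V(n)$ for $n\leqslant D+1$, so the $W_\lambda$ stay irreducible over $\K$.
Non-isomorphic ones stay non-isomorphic, because $\gauss{\gamma}{m}=\gauss{\gamma}{m+1}$ in Proposition \ref{normal form} forces $[d]=0$, and so $d=0$.
We use the following observation.
Suppose that a ring of integer matrices has a semisimple $\C$-span, whose irreducible modules stay irreducible and distinct over $\K$.
Then its $\K$-span is semisimple, since its dimension is at most that of the $\C$-span.
This settles the case $x\in X''$.
Applied to the ring generated by the $R^{(h)}$, the $L^{(h)}$, and the projections of the two gradings, it shows that $\mathcal{U}$ decomposes over $\K$ as in \eqref{Watanabe}.
Thus $\Phi(\mathcal{U})$ is a direct sum of copies of the $\Phi_\lambda$ over $\K$, with the same multiplicities as over $\C$.

Let $x\in X'$.
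Recall that $\ker\Psi$ has only factors of type I.
If $q\ne 1$ in $\K$, then $q^i\ne 1$ for $1\leqslant i\leqslant D+1$.
By \eqref{special roots}, the only special root is then $[-\beta-1]$, and it occurs only for $\kappa=0$.

Suppose that the displayed product is non-zero.
The summands $N_{\lambda,\xi}$ with $\xi$ non-special embed in $\K X$.
They form a semisimple submodule, whose dimension is that of the type II part of $\C X$.
The type I part of $\C X$ is defined over $\mathbb{Q}$, and the reduction of its intersection with $\Z X$ is a submodule of $\K X$, which is semisimple by the observation.
These two submodules have no common factor, and their dimensions add up to $|X|$.
So $\K X$, and hence $T$, is semisimple.

Conversely, suppose first that some $\Phi_\lambda$ has a non-special double root.
Then $\Phi_\lambda$ embeds in $\K X$.
Let $\epsilon$ be its endpoint.
By \eqref{fN}, $B_mE_\epsilon^*$ acts on $B_m\Phi_\lambda\cong\K^2$ as a polynomial of degree one in $\Xi$, which is not a scalar.
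So $\Phi_\lambda$ is not the direct sum of two copies of $N_{\lambda,\xi}$, and $T$ is not semisimple.

In the remaining cases, either $q=1$ in $\K$, and we take $\lambda=(1,0,0)$, or $q\ne 1$ and some $\Phi_\lambda$ has a special double root.
Either way, $\kappa=0<\nu$, and both roots lie in $\{0,[-\beta-1]\}$.
For such $\xi$, one of the two conditions $\xi_{m+1}\xi_{\beta+1}\ne 0$ and $\xi_0\xi_\delta\ne 0$ holds.
By Proposition \ref{N irreducible}, $N_{\lambda,\xi}$ is therefore semisimple only if it is irreducible.
It is not irreducible, because the coefficient of \eqref{fN} vanishes in one of the extreme grades $\delta$ and $m+1$, which is impossible for types I and II.
So $\Phi_\lambda$ is an extension of one non-semisimple module by another.
The subspaces $y$ occurring in $U_m$ have $j(y)\leqslant D-\nu<D$, so they have cosets missing $x_0$, and $\Psi\mc\ne 0$ on $\Phi_\lambda$.
The kernel of $\Psi$ on $\Phi_\lambda$ is thus a proper part of $K^+\oplus K^-$, and so is zero or irreducible.
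Hence one of the two non-semisimple modules is a subquotient of $\K X$, and $T$ is not semisimple.
\end{proof}

\begin{remark}
The $\oW_\lambda$ are defined over the prime field, so the classification for $x\in X''$ holds over every field.
The same is true of Theorems \ref{defining} and \ref{semisimple}.
With $\Lambda$ in place of $\Lambda''$, the arguments for $x\in X''$ also apply to the Grassmann graph $J_q(2D+1,D)$.
\end{remark}

\begin{remark}
In contrast to the complex case, the grades of an irreducible module need not form an interval.
For example, let $D=9$ and $x\in X'$, and suppose that $p\geqslant 5$ divides $q+1$.
For $\lambda=(1,3,0)$ we have $P=2$ and $t=-1$, and \eqref{list II} is built from $N(3,1;\xi)$ with $\xi^2+2\xi=6$.
On this irreducible module, $E_3^*,E_5^*,E_7^*$ have ranks $1,2,1$, and the other $E_i^*$ vanish.
\end{remark}

\begin{remark}
For $q=D=2$, Theorem \ref{semisimple} shows that $T$ fails to be semisimple exactly for $p=2,3,7$ if $x\in X''$, and exactly for $p=2,3,7,37$ if $x\in X'$.
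The last prime is $\operatorname{disc}(0,1,0)$.
The two complex modules $N_{(0,1,0),\xi}$ give the eigenvalues $4\pm\sqrt{37}$ of the subgraph induced on the neighbors of $x$; see \cite{BFK} for the spectra of these subgraphs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFK}
S. Bang, T. Fujisaki, and J. H. Koolen, The spectra of the local graphs of the twisted Grassmann graphs, European J. Combin. 30 (2009) 638--654.

\bibitem{DK}
E. R. van Dam and J. H. Koolen, A new family of distance-regular graphs with unbounded diameter, Invent. Math. 162 (2005) 189--193.

\bibitem{Des}
J. D\'esarm\'enien, Un analogue des congruences de Kummer pour les $q$-nombres d'Euler, European J. Combin. 3 (1982) 19--28.

\bibitem{Don}
S. Donkin, The $q$-Schur algebra, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem{Han}
A. Hanaki, Modular Terwilliger algebras of association schemes, Graphs Combin. 37 (2021) 1521--1529; arXiv:2004.09692.

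\bibitem{HJ}
J.-Y. He and Y. Jiang, On Terwilliger $\mathbb{F}$-algebras of factorial association schemes, arXiv:2510.23593.

\bibitem{Hua}
H.-W. Huang, An imperceptible connection between the Clebsch--Gordan coefficients of $U_q(\mathfrak{sl}_2)$ and the Terwilliger algebras of Grassmann graphs, arXiv:2308.07851.

\bibitem{IT}
T. Ito and P. Terwilliger, The augmented tridiagonal algebra, Kyushu J. Math. 64 (2010) 81--144; arXiv:0904.2889.

\bibitem{Jia1}
Y. Jiang, A note on modular Terwilliger algebras of association schemes, arXiv:2101.09636.

\bibitem{Jia2}
Y. Jiang, On Terwilliger $\mathbb{F}$-algebras of quasi-thin association schemes, arXiv:2012.14811.

\bibitem{LIW}
X. Liang, T. Ito, and Y. Watanabe, The Terwilliger algebra of the Grassmann scheme $J_q(N,D)$ revisited from the viewpoint of the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$, Linear Algebra Appl. 596 (2020) 117--144.

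\bibitem{Mun}
A. Munemasa, Godsil--McKay switching and twisted Grassmann graphs, Des. Codes Cryptogr. 84 (2017) 173--179; arXiv:1512.09232.

\bibitem{TW}
H. Tanaka and T. Wang, The Terwilliger algebra of the twisted Grassmann graph: the thin case, Electron. J. Combin. 27(4) (2020) \#P4.15; arXiv:2009.09375.

\bibitem{Ter}
P. Terwilliger, The subconstituent algebra of an association scheme I, J. Algebraic Combin. 1 (1992) 363--388.

\bibitem{Wat}
Y. Watanabe, An algebra associated with a subspace lattice over a finite field and its relation to the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$, J. Algebra 489 (2017) 475--505.

\end{thebibliography}

\end{document}
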